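\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\up}{\mathbf{u}_+}
\newcommand{\tO}{\widetilde{O}}
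\newcommand{\op}{\mathrm{op}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\MP}{MP}

\title{\scshape Largest Eigenvalues of the Conjugate Kernel with Optimal Moments and Rough Activations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest eigenvalues of $M=\frac1mYY^\top$, where $Y=f(WX/\sqrt{n_0})$ and $W,X$ are independent matrices with i.i.d.\ entries and proportional dimensions. Their limit was known for smooth activations and light tails. We determine their asymptotic positions under moment conditions with optimal exponents: four moments if $f$ grows at most quadratically, $6p/(p+1)$ moments if it grows like $|s|^p$, and six moments for any growth $e^{o(s^2)}$. No regularity of $f$ is needed if one of the two laws has an absolutely continuous component. For arbitrary laws, locally bounded variation is enough, while H\"older continuity is not. When both laws are lattice, the jumps of $f$ create outliers of an arithmetic nature, which we describe exactly. They can prevent the largest eigenvalue from converging, already for $\pm1$ entries.
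\end{abstract}

\section{Introduction}

A neural network with one hidden layer sends a data matrix $X\in\R^{n_0\times m}$ to the feature matrix $Y=f(WX/\sqrt{n_0})$. Here $W\in\R^{n_1\times n_0}$ holds the weights and the activation function $f$ acts entrywise. The matrix $M=\frac1mYY^\top$ is called the conjugate kernel. Its spectrum governs the training of the last layer \cite{LLC}, and its largest eigenvalue sets the admissible step size of gradient descent on that layer.

When $W$ and $X$ have i.i.d.\ entries and the dimensions grow proportionally, the empirical eigenvalue distribution (e.e.d.) of $M$ converges \cite{PW,BP21}. The limit is that of a linear model \cite{Pe}. Deterministic data are treated in \cite{LLC,FW}, and heavy-tailed weights in \cite{GP}.

The largest eigenvalue is less universal. For inner-product kernel matrices, an even component of the kernel function may produce outliers \cite{FM}, whose positions depend on the kurtosis of the data \cite{LCM}; see \cite{KNH} for polynomial scalings. For $M$, Benigni and P\'ech\'e \cite{BP22} showed that the largest eigenvalue behaves like that of a linear model with a rank two perturbation. They assume that $f$ is real analytic, that the entries have tails $e^{-ct^\alpha}$ with $\alpha>1$, and that both third moments vanish.

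Later work has gone towards depth, structured data and finer scales. Wang, Wu and Fan \cite{WWF} treat deep networks with Gaussian weights and spiked data, for activations with two bounded derivatives and vanishing second Hermite coefficient. Cranston, Wang, Kemp and Mahoney \cite{CWKM} locate the outliers and their eigenvectors for Gaussian weights, Gaussian mixture data and activations with three bounded derivatives. Local laws for random features are proved in \cite{FMPW,MM}, under a concentration hypothesis on quadratic forms that involves moments of all orders.

These results leave two questions open. The limit in \cite{BP22} involves only four moments of the entries: are four moments enough, as in the linear case \cite{YBK}? It involves only Gaussian averages of $f$: does it hold for ReLU, for the sign function, or for any measurable function? This article answers both.
\begin{itemize}
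\item Four moments are enough for activations of at most quadratic growth. For growth $|s|^p$ the critical exponent is $6p/(p+1)$. Third moments may be arbitrary.
\item If one of the two laws is nonsingular, every Borel activation with such growth is allowed. If $f$ has locally bounded variation, all laws are allowed.
\item The conclusion of \cite{BP22} is false for discontinuous activations when both laws are lattice, as in quantized networks. An additional term appears, and we compute it.
\end{itemize}

Section \ref{sec:results} states the results and outlines the proof. Section \ref{sec:prelim} gives two bounds on the norm of a kernel matrix. Sections \ref{sec:high} and \ref{sec:low} treat the high and the low frequencies of $f$, and reduce the problem to a multilinear model. That model is analyzed in Section \ref{sec:multi}, and Section \ref{sec:proofs} completes the proofs.

\section{Model and results}\label{sec:results}

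The matrices $W$ and $X$ are independent. Their entries are i.i.d.\ copies of fixed centered random variables $\sw$ and $\sx$. After rescaling $f$, we take both variances equal to $1$. As $n_0\to\infty$,
\[
\frac{n_0}{m}\to\phi,\qquad \frac{n_0}{n_1}\to\psi,\qquad \gamma:=\frac\phi\psi,\qquad \phi,\psi\in(0,\infty).
\]
The eigenvalues of $M$ are $\lambda_1\geq\lambda_2\geq\cdots$. We say that a function is $e^{o(s^2)}$ if it is bounded by $C_\e e^{\e s^2}$ for every $\e>0$. The activation is a Borel function $f:\R\to\R$, defined at every point, and we make two assumptions.
\begin{itemize}
\item[(A1)] For some $p\in[2,\infty]$ we have $|f(s)|\leq C(1+|s|)^p$ (if $p=\infty$: $f$ is $e^{o(s^2)}$), and
\[
\E|\sw|^r+\E|\sx|^r<\infty\qquad\text{with}\qquad r=\frac{6p}{p+1}\in[4,6].
\]
\item[(A2)] Either (a) the total variation of $f$ on $[-s,s]$ is $e^{o(s^2)}$, or (b) the law of $\sw$ or that of $\sx$ has a nonzero absolutely continuous component.
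\end{itemize}

Let $\cN$ be a standard Gaussian variable, $\varrho$ its density, and $\He_\ell$ the monic Hermite polynomials. Set $c_\ell=\E f(\cN)\He_\ell(\cN)$. Except in Corollary \ref{cor:mean}, we assume $c_0=0$. Following \cite{BP22}, put
\[
\theta_1=\operatorname{Var}f(\cN),\quad\theta_2=c_1^2,\quad\theta_3=\frac{c_2^2}4,\qquad
\mu_{3,w}=\E\sw^3,\quad\kappa_w=\E\sw^4-1,
\]
and define $\mu_{3,x},\kappa_x$ likewise. We assume $\theta_1>0$.

Let $\nu$ be the image of the Marchenko--Pastur law $\MP_{1/\psi}$ under $y\mapsto\theta_1-\theta_2+\theta_2y$. The limiting e.e.d.\ found in \cite{PW,BP21,Pe} is $\mu=\MP_\gamma\boxtimes\nu$. We call $\up$ its top edge. For $a>\theta_2$ define
\begin{equation}\label{eq:Lambda}
\Theta(a)=\frac{\theta_1-\theta_2}{a}+\frac{\theta_2}{a-\theta_2},\qquad
\Lambda(a)=\frac a\psi\bigl(1+\psi\Theta(a)\bigr)\bigl(1+\phi\Theta(a)\bigr).
\end{equation}
By Lemma \ref{lem:Lambda}, $\Lambda$ has a unique minimizer $a_c>\theta_2$, and $\Lambda(a_c)=\up$. We put
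\[
\Phi(a)=\Lambda(\max(a,a_c)),\qquad a\geq0.
\]

A variable is \emph{lattice} if it is supported in a set $b+h\Z$ with $h>0$; the largest such $h$ is its span. We call the model \emph{arithmetic} if both $\sw$ and $\sx$ are lattice. In this case $h$ denotes the product of their spans, and
\begin{equation}\label{eq:Psi}
\Psi(y)=h\sum_{j\in\Z}(f\varrho)\Bigl(\frac{y+jh}{\sqrt{n_0}}\Bigr).
\end{equation}
In all other cases $\Psi=0$. The function \eqref{eq:Psi} is $\sqrt{n_0}$ times a Riemann sum for $\int f\varrho=0$. It is $h$-periodic and bounded by $h\TV(f\varrho)$, where $\TV$ denotes total variation.

Let $w,x\in\R^{n_0}$ be a row of $W$ and a column of $X$. Write $Z_1(w)=n_0^{-1/2}\sum_\alpha w_\alpha$ and $Z_2(w)=n_0^{-1/2}\sum_\alpha(w_\alpha^2-1)$, and define
\begin{equation}\label{eq:J}
\cJ(w,x)=c_1Z_1(w)Z_1(x)+\frac{c_2}{2}\bigl(Z_2(w)+Z_2(x)\bigr)+\frac{c_3\,\mu_{3,w}\mu_{3,x}}{6}+\Psi(\langle w,x\rangle).
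\end{equation}
The integral operator $v\mapsto\E_x[\cJ(\cdot,x)v(x)]$ between the $L^2$ spaces of $x$ and $w$ has singular values $s_1(\cJ)\geq s_2(\cJ)\geq\cdots$. These numbers are deterministic and bounded, but may depend on $n_0$.

\begin{theorem}\label{thm:main}
Under \textup{(A1)} and \textup{(A2)}, for every fixed $k\geq1$,
\[
\lambda_k-\Phi\bigl(s_k(\cJ)^2\bigr)\longrightarrow0\qquad\text{in probability.}
\]
\end{theorem}

In most cases the last term of \eqref{eq:J} disappears and the eigenvalues converge.

\begin{corollary}\label{cor:regular}
Suppose moreover that the model is not arithmetic, or that $f$ is locally absolutely continuous. Then $\lambda_k\to\Phi(s_k^2)$ in probability, where $s_k=0$ for $k\geq4$ and $s_1\geq s_2\geq s_3$ are the singular values of
\[
\frac12\begin{pmatrix}
\frac13c_3\mu_{3,w}\mu_{3,x}&c_2\mu_{3,x}&c_2(\kappa_x-\mu_{3,x}^2)^{1/2}\\
c_2\mu_{3,w}&2c_1&0\\
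c_2(\kappa_w-\mu_{3,w}^2)^{1/2}&0&0
\end{pmatrix}.
\]
In particular, if $\mu_{3,w}=\mu_{3,x}=0$, then
\[
\lambda_1\to\Phi\bigl(\theta_3\max(\kappa_w,\kappa_x)\bigr),\qquad
\lambda_2\to\Phi\bigl(\theta_3\min(\kappa_w,\kappa_x)\bigr),\qquad\lambda_3\to\up .
\]
\end{corollary}

The numbers $\theta_3\kappa_w$ and $\theta_3\kappa_x$ are the strengths of the rank two perturbation in \cite{BP22}. Thus the result of that paper holds, for instance, for centered ReLU and all symmetric laws with four moments. The centering of $f$ can also be removed.

\begin{corollary}\label{cor:mean}
Assume \textup{(A1)}, \textup{(A2)} and $c_0\neq0$. Let $\cJ$ be the kernel associated with $f-c_0$, and $\cJ^c=\cJ-\E_w\cJ-\E_x\cJ+\E\cJ$. Then $\lambda_1/n_1\to c_0^2$ and $\lambda_{k+1}-\Phi(s_k(\cJ^c)^2)\to0$ in probability. In the setting of Corollary \ref{cor:regular}, $\lambda_2\to\up$.
\end{corollary}

The next two examples show the effect of $\Psi$. In both, the third moments vanish and $\theta_3\kappa_w=\theta_3\kappa_x=0$, so the formula for smooth activations would give no outlier.

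\begin{corollary}\label{cor:arith}
Let $\sx$ be uniform on $\{\pm1\}$.
\begin{enumerate}
\item Let $\sw$ be uniform on $\{\pm1\}$, $f=\1_{[-1,1]}-\PP(|\cN|\leq1)$ and $\phi\psi\leq1$. Then $\lambda_*:=\Phi(2/(\pi e))>\up$. Along even $n_0$, $\lambda_1\to\lambda_*$ in probability. Along odd $n_0$, every point of $[\up,\lambda_*]$ is a subsequential limit of $\lambda_1$.
\item Let $\sw$ be symmetric on $\{0,\pm\delta^{-1/2}\}$ with $\PP(\sw\neq0)=\delta\in(0,1)$, and let $f(s)=\operatorname{sign}s$ for $s\neq0$. If $f(0)=0$, then $\lambda_1\to\up$. If $f(0)=1$, then $\lambda_1\to\Phi(1/(\pi\delta))$, which exceeds $\up$ for small $\delta$.
\end{enumerate}
\end{corollary}

Finally, the assumptions are sharp in the following sense.

\begin{theorem}\label{thm:sharp}
In each of the following cases, $\lambda_1\to\infty$ in probability.
\begin{enumerate}
\item $f(s)=|s|^p-\E|\cN|^p$ with $2\leq p<\infty$, and $\sw,\sx$ have a symmetric Pareto law of index $r'\in(2,6p/(p+1))$.
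\item $f$ is any function that is $e^{o(s^2)}$ with $c_2\neq0$, $\sx$ is Gaussian, and $\E\sw^4=\infty$.
\item $\sw,\sx$ are uniform on $\{\pm1\}$, $n_0$ runs through the powers of $4$, and $f$ is the centered version of the $\alpha$-H\"older function $\sum_{l\geq0}2^{-\alpha l}\cos(2^{l-1}\pi s)$, for any $\alpha\in(0,1)$.
\end{enumerate}
\end{theorem}

\begin{remark}
By part 1, the exponent in (A1) cannot be lowered for any $p\in[2,\infty]$. By part 2, four moments are needed even for bounded $f$. We do not claim that (A1) is necessary for each individual activation, and we do not study fluctuations or eigenvectors.
\end{remark}

The proof has three steps. We write $f$ as a superposition of plane waves $e^{its}$, which factorize over the $n_0$ coordinates.

\paragraph{High frequencies.} They are negligible, except near multiples of $2\pi\sqrt{n_0}/h$ in the arithmetic case. There a plane wave has rank one, and these resonances add up to $\Psi$. This is a matrix counterpart of the lattice term in Esseen's expansion \cite{Es}.

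\paragraph{Low frequencies.} They are replaced by a multilinear polynomial in the entries, an idea used for kernel matrices in \cite{FM,KNH}. The error is, to leading order, the rank two part of \eqref{eq:J}. To control all remainders without losing a logarithm, we combine a graph norm \cite{Ha} with a theorem of Tikhomirov \cite{Ti}.

\paragraph{The multilinear model.} Its entries can be truncated at a constant level. A theorem of \cite{WWF} then excludes outliers for the main part, and $\cJ$ is added by the method of \cite{BGN}.

\section{Preliminary steps}\label{sec:prelim}

\subsection{Kernels and their norms}

From now on $d=n_0$ and $n=n_1$. The rows of $W$ are $w_i$ and the columns of $X$ are $x_j$. We write
\[
S=\frac{\langle w,x\rangle}{\sqrt d},\qquad\xi=\sw\sx,\qquad\xi_\alpha=w_\alpha x_\alpha,\qquad\mu_3=\E\xi^3=\mu_{3,w}\mu_{3,x}.
\]
A \emph{kernel} is a function $K(w,x)$, possibly depending on $d$. Its matrix is $[K]=m^{-1/2}(K(w_i,x_j))_{ij}$, so that $\lambda_k=s_k([f(S)])^2$.

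We write $\tO(b)$ for a quantity bounded by $d^{o(1)}b$. A quantity is \emph{negligible} if it is $O(d^{-10})$. For random matrices, $A=O_\PP(\e)$ means $\limsup_d\PP(\|A\|>t\e)\leq Ct^{-4}$ for all $t>0$, with $C$ independent of $t$ and $\e$.

Let $\|K\|_q$ be the $L^q$ norm of $K$, and $\|K\|_\op$ its norm as an integral operator. With $x'$ an independent copy of $x$, set
\begin{gather*}
\sm_4(K)=\max\Bigl(\sup_w\|K(w,\cdot)\|_4,\ \sup_x\|K(\cdot,x)\|_4\Bigr),\\
\Gamma_K(x,x')=\E_wK(w,x)\overline{K(w,x')},\qquad N_q(K)=\|\Gamma_K\|_q^{1/2}\quad(q=2,4).
\end{gather*}
The quantity $N_2$ is the Schatten $4$-norm, and
\begin{equation}\label{eq:norms}
\|K\|_\op\leq N_2(K)\leq N_4(K)\leq\|K\|_4,\qquad N_2(K)^2\leq\|K\|_\op\|K\|_2 .
\end{equation}
With $w^1,\dots,w^4$ independent copies of $w$, we also have
\begin{equation}\label{eq:N4}
N_4(K)^8=\E_{x,x'}|\Gamma_K|^4=\E\Bigl|\E_xK(w^1,x)\overline{K(w^2,x)}K(w^3,x)\overline{K(w^4,x)}\Bigr|^2 .
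\end{equation}
This is the mean of a product of eight factors, indexed by the edges of the complete bipartite graph on $4+2$ vertices. If these factors are eight different kernels, H\"older's inequality in $(x,x')$ followed by Cauchy--Schwarz in $(w^1,\dots,w^4)$ bounds the mean by the product of their $N_4$'s. Hence $N_4$ satisfies the triangle inequality; it is one of the norms of \cite{Ha}. By \eqref{eq:N4}, multiplying $K$ by $u(w)v(x)$ with $|u|,|v|\leq1$ does not increase $N_4$, and the same holds for $N_2$. Also, $|K|\leq K'$ implies $N_4(K)\leq N_4(K')$.

We use two standard facts. First, normalized sums of i.i.d.\ centered $L^2$ variables have uniformly integrable squares. In particular such a sum of $d$ terms exceeds $\eta d$ in modulus with probability $o(1/d)$, for fixed $\eta>0$. Second, let the vectors $(y^1_\alpha,\dots,y_\alpha^\ell)$ be i.i.d.\ in $\alpha$ and centered. Applying Burkholder's inequality $\ell$ times gives, for $q\geq2$,
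\begin{equation}\label{eq:hyper}
\Bigl\|\sum_{\alpha_1<\dots<\alpha_\ell}a_{\alpha_1\dots\alpha_\ell}\,y^1_{\alpha_1}\cdots y^\ell_{\alpha_\ell}\Bigr\|_q\leq C_q^\ell\Bigl(\sum a_{\alpha_1\dots\alpha_\ell}^2\Bigr)^{1/2}\prod_{l\leq\ell}\|y^l_1\|_q .
\end{equation}

\subsection{Two bounds on the operator norm}

\begin{lemma}\label{lem:N2}
For every real kernel,
\[
\E\|[K]\|^4\leq C\Bigl(\sup_w\|K(w,\cdot)\|_2^4+\|K\|_4^4+d^2N_2(K)^4+d\,\E_x(\E_wK^2)^2\Bigr).
\]
\end{lemma}

\begin{proof}
The $i$th diagonal entry of $[K][K]^\top$ differs from $\|K(w_i,\cdot)\|_2^2$ by a term of second moment at most $\|K\|_4^4/m$. Each off-diagonal entry has second moment at most $N_2(K)^4+m^{-1}\E_x(\E_wK^2)^2$. Bound these two errors in Frobenius norm.
\end{proof}

The second bound rests on the following case of \cite[Theorem 1]{Ti}. Let $y_1,\dots,y_N\in\R^n$, $N\geq2n$, be i.i.d., centered, with identity covariance, and with $\E\langle y_1,u\rangle^4\leq C_1$ for all unit vectors $u$. Then, with probability at least $1-1/n$,
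\begin{equation}\label{eq:Tik}
\Bigl\|\sum_jy_jy_j^\top\Bigr\|\leq C\bigl(N+\max_j|y_j|^2\bigr),\qquad C=C(C_1).
\end{equation}

\begin{lemma}\label{lem:N4}
If a real kernel satisfies $\sm_4(K)\leq\e$ and $N_4(K)\leq\e d^{-1/2}$, then $[K]=O_\PP(\e)$.
\end{lemma}

\begin{proof}
By homogeneity take $\e=1$, and let $t\geq2$. Adding columns, we may assume $m\geq2n$. Let $g=(K(w_i,x))_{i\leq n}$. For real numbers $y_i$ with power sums $p_l=\sum_iy_i^l$,
\[
\sum_{i_1,\dots,i_4\text{ distinct}}y_{i_1}y_{i_2}y_{i_3}y_{i_4}=p_1^4-6p_1^2p_2+3p_2^2+8p_1p_3-6p_4\geq\tfrac12p_1^4-Cp_2^2,
\]
because $|p_3|\leq p_2^{3/2}$ and $p_4\leq p_2^2$. Take $y_i=u_ig_i$ with $|u|=1$. Then $\E_xp_2^2\leq1$, and Cauchy--Schwarz gives
\[
\sup_{|u|=1}\E_x\langle u,g\rangle^4\leq C+2\,\Xi^{1/2},\qquad\Xi=\sum_{i_1,\dots,i_4\text{ distinct}}(\E_xg_{i_1}g_{i_2}g_{i_3}g_{i_4})^2 .
\]
By \eqref{eq:N4}, $\E\,\Xi\leq n^4N_4(K)^8\leq C$. So outside an event of probability $Ct^{-8}$ depending on $W$, the supremum is at most $t^4$.

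Condition on such a $W$. Multiply $g$ by an independent random sign, add an independent Gaussian vector of covariance $t^2I-\E_xgg^\top\succeq0$, and divide by $t$. The resulting vector satisfies the hypotheses of \eqref{eq:Tik} with an absolute constant $C_1$. The matrix of the Gaussian vectors has norm $O(t\sqrt d)$ with probability tending to one, and the signs do not change singular values. Therefore, with probability tending to one,
\[
\|[K]\|^2\leq Ct^2+\frac Cm\max_j\sum_iK(w_i,x_j)^2 .
\]
Finally, Chebyshev's inequality given $x_j$ shows that $\sum_iK(w_i,x_j)^2>t^2n$ has probability at most $C/(nt^4)$. A union bound over $j$ concludes.
\end{proof}

\subsection{Cutting off the activation function}

Set
\[
L=20\sqrt{\log d},\qquad T=\log d,\qquad F=f\1_{[-L,L]} .
\]
Then $\|F\|_\infty=\tO(1)$, and $\TV(F)=\tO(1)$ under (A2a). For fixed $\ell$, the $\ell$th Hermite coefficients of $F$ and $f$ differ by a negligible amount.

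\begin{lemma}\label{lem:cut}
$\|[f(S)-F(S)]\|\to0$ in probability.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:tail}
\E|S|^r\1_{|S|>L}=o(d^{1-r/2}).
\end{equation}
Write $\xi=\xi'+\xi''$, where $\xi'$ is $\xi\1_{|\xi|\leq\sqrt d/L}$ minus its mean, and accordingly $S=S'+S''$. Bernstein's inequality gives $\PP(|S'|>u)\leq2e^{-uL/6}$ for $u\geq L/2$. By Rosenthal's inequality,
\[
\E|S''|^r\leq C\bigl((\E\xi''^2)^{r/2}+d^{1-r/2}\E|\xi''|^r\bigr)=o(d^{1-r/2}),
\]
since $\E\xi''^2=\tO(d^{1-r/2})$ and $\E|\xi''|^r\to0$. As $|S|^r\1_{|S|>L}\leq2^r(|S''|^r+|S'|^r\1_{|S'|>L/2})$, this proves \eqref{eq:tail}.

If $p=\infty$, then $r=6$ and $nm\,\PP(|S|>L)\to0$, so the matrix vanishes with probability tending to one. If $p<\infty$, then $r\leq2p$ and $\frac r2+\frac r{2p}=3$. Thus \eqref{eq:tail} yields
\[
nm\,\PP(|S|>d^{1/(2p)})\to0,\qquad n\,\E|S|^{2p}\1_{L<|S|\leq d^{1/(2p)}}\to0 .
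\]
Hence the Frobenius norm tends to zero in probability.
\end{proof}

\section{High frequencies of the activation function}\label{sec:high}

Transposing $Y$ exchanges $\phi$ and $\psi$ and multiplies both $\lambda_k$ and $\Phi$ asymptotically by $1/\gamma$. So under (A2b) we may and do assume that $\sw$ is the variable with an absolutely continuous component.

We normalize the Fourier transform by $g(s)=\int\hat g(t)e^{its}\dd t$, and we write $e_t=e^{itS}$. Define
\[
\cR g(s)=\frac h{\sqrt d}\sum_{j\in\Z}(g\varrho)\Bigl(s+\frac{jh}{\sqrt d}\Bigr)\ \text{ in the arithmetic case},\qquad\cR g=\int g\varrho\ \text{ otherwise}.
\]
In both cases $\cR f(S)=d^{-1/2}\Psi(\langle w,x\rangle)$. Consider the kernel
\[
\mathcal D(g)=g(S)-\cR g(S)-\int_{|t|\leq T}\hat g(t)\bigl(e_t-e^{-t^2/2}\bigr)\dd t .
\]

\begin{proposition}\label{prop:high}
$N_4(\mathcal D(F))=o(d^{-1/2})$.
\end{proposition}

We begin with plane waves. In the arithmetic case let $t_j=2\pi j\sqrt d/h$.

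\begin{lemma}\label{lem:waves}
\leavevmode
\begin{enumerate}
\item $N_4(e_t-e^{-t^2/2})=\tO(d^{-1/16})$, uniformly in $|t|\leq T$.
\item In the arithmetic case, $e_{t_j}=u_j(w)v_j(x)$ almost surely, where $u_j,v_j$ have modulus one and are symmetric in the coordinates. Moreover $N_4(e_t)\leq e^{-ct^2}$ for $|t|\leq\pi\sqrt d/h$. In the non-arithmetic case this bound holds for $|t|\leq A\sqrt d$, for every $A$, with $c=c(A)>0$.
\item If $\xi$ is lattice with span $h'$, then the model is arithmetic and $h/h'$ is an integer.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand \eqref{eq:N4} for $e_t-e^{-t^2/2}$ into $2^8$ terms. The term in which $e_t$ is chosen on $l$ edges is $\pm e^{-(8-l)t^2/2}(\E e^{it\zeta/\sqrt d})^d$. Here $\zeta$ is a signed sum of $l$ pairwise orthogonal copies of $\xi$. So each term equals $\pm e^{-4t^2}+\tO(d^{-1/2})$, and the signs add up to zero. This gives part 1.

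Next, $N_4(e_t)^8=\vartheta(t/\sqrt d)^d$, where
\[
\vartheta(s)=\E_{\sx,\sx'}\bigl|\E_\sw e^{is\sw(\sx-\sx')}\bigr|^4=1-4s^2+o(s^2).
\]
Suppose $\vartheta(s)=1$ with $s\neq0$. Then the inner modulus is $1$ almost surely. Hence $\sw$ is lattice, with span $h_w$ say, and $s(\sx-\sx')\in(2\pi/h_w)\Z$ almost surely. So the model is arithmetic and $s\in(2\pi/h)\Z$. The bounds in part 2 follow by continuity of $\vartheta$. If $b,b'$ are atoms of lattice variables $\sw,\sx$, then $(\sw-b)(\sx-b')\in h\Z$, which gives the factorization of $e_{t_j}$.

In part 3, $(\sw-\sw')(\sx-\sx')\in h'\Z$ almost surely, so $\vartheta(2\pi/h')=1$.
\end{proof}

\begin{lemma}\label{lem:band}
Let $\hat g$ be supported in $[-A\sqrt d,A\sqrt d]$ with $A$ fixed, and $|\hat g(t)|\leq\tO(1)/(1+|t|)$. Then $N_4(\mathcal D(g))=o(d^{-1/2})$.
\end{lemma}

\begin{proof}
In the non-arithmetic case, $\mathcal D(g)=\int_{|t|>T}\hat g(t)(e_t-e^{-t^2/2})\dd t$, which is negligible by Lemma \ref{lem:waves}. In the arithmetic case, Poisson summation gives
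\begin{equation}\label{eq:Poisson}
\cR g(S)=\sum_je_{t_j}\int(g\varrho)(s)e^{-it_js}\dd s=\sum_je_{t_j}\int\hat g(t_j+\tau)e^{-\tau^2/2}\dd\tau ,
\end{equation}
while
\[
g(S)=\sum_je_{t_j}\int_{|\tau|\leq\pi\sqrt d/h}\hat g(t_j+\tau)e_\tau\dd\tau .
\]
Multiplication by $e_{t_j}$ preserves $N_4$. In both sums we may therefore restrict to $|\tau|\leq T$, with a negligible error. The term $j=0$ of the difference is then the integral in $\mathcal D(g)$. Boundedly many other terms remain. In each of them $\hat g=\tO(d^{-1/2})$, so its norm is $\tO(d^{-1/2-1/16})$ by part 1 of Lemma \ref{lem:waves}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:high} under \textup{(A2a)}]
Choose a real Schwartz function $\chi$ such that $2\pi\hat\chi$ is supported in $[-\frac{3\pi}2,\frac{3\pi}2]$, equals $1$ on $[-\frac\pi2,\frac\pi2]$, and has $2\pi$-translates adding up to $1$. Then $\chi(j)=\1_{j=0}$ on $\Z$ and $\sum_j\chi(\cdot-j)=1$. For a grid $\mathcal L$ of mesh $\delta=\eta/\sqrt d$, with $\eta>0$ fixed, let
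\[
g(s)=\sum_{y\in\mathcal L}F(y)\chi\Bigl(\frac{s-y}\delta\Bigr),\qquad\hat g(t)=\delta\hat\chi(\delta t)\sum_{y\in\mathcal L}F(y)e^{-ity}.
\]
Summation by parts gives $|\hat g(t)|\leq C\TV(F)/|t|$. For $|t|\leq T$, $\hat g(t)$ is a Riemann sum for $\hat F(t)$, so $\hat g(t)-\hat F(t)=\tO(\delta)$. By Lemmas \ref{lem:waves} and \ref{lem:band},
\begin{equation}\label{eq:interp}
N_4(\mathcal D(F))\leq N_4\bigl((F-g)(S)-\cR(F-g)(S)\bigr)+o(d^{-1/2}).
\end{equation}

Suppose $\xi$ is lattice with span $h'$. Take $\eta=h'$ and let $\mathcal L$ be the grid that carries $S$. It is invariant under translation by $h/\sqrt d$, and $F=g$ on it. So the kernel on the right of \eqref{eq:interp} vanishes.

Suppose now that $\xi$ is not lattice, and let $\eta\leq1$. Let $\sigma$ be the Stieltjes measure of the variation function of $F$, so that $|F(s)-F(y)|\leq\sigma([s,y])$ for $s\leq y$. Its mass is $\tO(1)$. By the decay of $\chi$,
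\[
|F(s)-g(s)|\leq\sum_{y\in\mathcal L}|F(s)-F(y)|\,\Bigl|\chi\Bigl(\frac{s-y}\delta\Bigr)\Bigr|\leq\bar g(s):=\int\omega\Bigl(\frac{s-u}\delta\Bigr)\sigma(\mathrm du),
\]
where
\[
\omega(y)=C\Bigl(\frac{\sin^2y}{y^2}+\frac{\sin^2(y-1)}{(y-1)^2}\Bigr)\asymp\frac1{1+y^2}.
\]
The transform of $\bar g$ is supported in $[-2/\delta,2/\delta]$ and is $\tO(\delta)$. Lemmas \ref{lem:waves} and \ref{lem:band} thus give $N_4(\bar g(S)-\cR\bar g(S))=o(d^{-1/2})$. By monotonicity of $N_4$, the right side of \eqref{eq:interp} is at most $2\|\cR\bar g(S)\|_4+o(d^{-1/2})$.

In the rest of the proof, $C$ does not depend on $\eta$, and $d$ is large. By (A2a),
\[
\int\bar g\varrho\leq C\delta\int\sup_{|s-u|\leq1}\varrho(s)\,\sigma(\mathrm du)+\tO(\delta^2)\leq C\delta .
\]
In the non-arithmetic case, this says $\cR\bar g\leq C\eta d^{-1/2}$. In the arithmetic case, apply \eqref{eq:Poisson} to $\bar g$. Each coefficient is at most $C\delta$ in modulus, and all but $C/\eta$ of them have a negligible sum. Hence $0\leq\cR\bar g\leq Cd^{-1/2}$. Since $\xi$ is not lattice, $\E e_{t_j}=(\E e^{2\pi ij\xi/h})^d\to0$ for $j\neq0$, and so $\E\cR\bar g(S)\leq C\eta d^{-1/2}$. In both cases $\|\cR\bar g(S)\|_4\leq C\eta^{1/4}d^{-1/2}$. We let $\eta\to0$.
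\end{proof}

Under (A2b) the model is not arithmetic, and Proposition \ref{prop:high} follows from the next lemma with $g=F$.

\begin{lemma}\label{lem:nonsing}
Assume \textup{(A2b)}. Let $g$ be a real Borel function supported in $[-L,L]$ with $\|g\|_\infty=\tO(1)$, and let $u(s)=g(s)-\int_{|t|\leq T}\hat g(t)e^{its}\dd t$. Then $N_4(u(S))$ is negligible.
\end{lemma}

\begin{proof}
The function $u$ is $\tO(1)$ in $L^2(\R)$ and $L^\infty(\R)$, and $\hat u=0$ on $[-T,T]$. The law of $\sw$ is a mixture in which a law with bounded density has positive weight. Its characteristic function $\varphi$ is in $L^2$ and satisfies $|\varphi(s)|\leq e^{-c\min(s^2,1)}$. Generate each $w_\alpha$ by first tossing a coin to select the component.

For odd $\alpha<d$ let
\[
A_\alpha=\begin{pmatrix}x_\alpha&x_{\alpha+1}\\x'_\alpha&x'_{\alpha+1}\end{pmatrix}.
\]
Call $\alpha$ good if $\|A_\alpha\|,\|A_\alpha^{-1}\|\leq C$ and both $w_\alpha,w_{\alpha+1}$ come from the component with bounded density. Since $\det A_\alpha$ has variance $2$, this has positive probability for large $C$. Outside an event of probability $e^{-cd}$ there are thus at least $cd$ good indices.

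Condition on $x$, $x'$ and the coins, outside that event, and let $\alpha$ be good. The characteristic function of $(S,S')=(\langle w,x\rangle,\langle w,x'\rangle)/\sqrt d$ at $\tau\in\R^2$ has modulus at most
\[
e^{-c\min(|\tau|^2,d)}\,\bigl|\varphi^{\otimes2}(A_\alpha^\top\tau/\sqrt d)\bigr| .
\]
Its $L^2$ norm on $\{|\tau|\geq T\}$ is at most $C\sqrt d\,e^{-cT^2}$. By Plancherel's theorem, the conditional mean of $u(S)u(S')$ is $\tO(\sqrt d\,e^{-cT^2})$. On the exceptional event we use the bound on $\|u\|_\infty$. Hence $\|\Gamma_{u(S)}\|_4$ decays faster than any power of $d$.
\end{proof}

\section{Low frequencies and reduction to a multilinear model}\label{sec:low}

For $I\subset\{1,\dots,d\}$ let $\xi_I=\prod_{\alpha\in I}\xi_\alpha$, and define $w_I,x_I$ likewise. Put
\[
H_\ell=d^{-\ell/2}\sum_{|I|=\ell}\xi_I,\qquad q_t=e^{-t^2/2}\prod_{\alpha}\Bigl(1+\frac{it\xi_\alpha}{\sqrt d}\Bigr)=e^{-t^2/2}\sum_{\ell=0}^d(it)^\ell H_\ell .
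\]
Fix $\e>0$. Polynomials are dense in $L^4(\varrho)$, so we can choose $P=\sum_{\ell=1}^Db_\ell\He_\ell/\ell!$ with
\[
\|f-P\|_{L^4(\varrho)}<\e,\qquad b_1=c_1,\qquad b_2=c_2 .
\]
Let $Q=\sum_{\ell=1}^Db_\ell H_\ell$ and $\cJ^\circ=\cJ-c_1Z_1(w)Z_1(x)$. This section proves the following approximation.

\begin{proposition}\label{prop:reduction}
$[f(S)-Q-d^{-1/2}\cJ^\circ]=O_\PP(\e)$.
\end{proposition}

We need two sets of vectors. Let
\[
\mathcal A(\eta)=\bigl\{y\in\R^d:\ \max_\alpha|y_\alpha|\leq\eta\sqrt d,\ |Z_2(y)|\leq\eta\sqrt d\bigr\},\qquad\cG=\mathcal A(d^{-\beta}).
\]
If $p>2$, then $r>4$. By the Markov and Rosenthal inequalities, we can fix $\beta>0$ so small that $w$ and $x$ lie outside $\cG$ with probability $o(1/d)$. We then put $\cT=\cG$. If $p=2$, we take $\beta=1/16$, and this probability is $O(d^{-3/4})$. We then put $\cT=\mathcal A(\eta_d)\supset\cG$, where $\eta_d\to0$ so slowly that $w$ and $x$ lie outside $\cT$ with probability $o(1/d)$.

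\begin{lemma}\label{lem:low}
The kernel
\[
K_2=\int_{|t|\leq T}\hat F(t)(e_t-q_t)\dd t-\frac1{\sqrt d}\Bigl(\frac{c_2}2\bigl(Z_2(w)+Z_2(x)\bigr)+\frac{c_3\mu_3}6\Bigr)
\]
satisfies $\|K_2\|_2=\tO(d^{-1/2})$, $N_2(K_2)=o(d^{-1/2})$ and $\sm_4(K_2\1_{\cG\times\cG})=\tO(d^{-\beta/4})$.
\end{lemma}

\begin{proof}
Let $s=t/\sqrt d$. All estimates are uniform in $|t|\leq T$. Note that $\int_{|t|\leq T}|\hat F|=\tO(1)$.

\emph{The $L^2$ bound.} We have $\E e^{is\xi}(1-is\xi)=1+s^2/2+is^3\mu_3/3+O(s^4)$, so $\operatorname{Re}\E e_t\bar q_t=1+\tO(1/d)$. Also $\E|q_t|^2=e^{-t^2}(1+s^2)^d=1+\tO(1/d)$. Thus $\|e_t-q_t\|_2=\tO(d^{-1/2})$, which gives the first claim.

\emph{The $N_2$ bound.} Write $e^{is\xi}=a_0+a_1\xi+\Delta$, with $\Delta$ orthogonal to $1$ and $\xi$. Then $|a_0|^2+|a_1|^2+\|\Delta\|_2^2=1$, and
\[
\|\Delta\|_2=O(s^2),\qquad a_1=is+O(s^2),\qquad a_0^d=e^{-t^2/2}\Bigl(1+\frac{(it)^3\mu_3}{6\sqrt d}\Bigr)+\tO(1/d).
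\]
Expand $e_t=\prod_\alpha(a_0+a_1\xi_\alpha+\Delta_\alpha)$ and sort the terms into four groups.

(i) The terms with no $\Delta$ give $\sum_Ia_0^{d-|I|}a_1^{|I|}\xi_I$. The $w_I$ are orthonormal, and so are the $x_I$. The operator norm of a combination of the $\xi_I$ is therefore its largest coefficient in modulus. So these terms equal $q_t+e^{-t^2/2}(it)^3\mu_3/(6\sqrt d)$, up to $\tO(1/d)$ in operator norm.

(ii) The terms with at least two $\Delta$'s have, by orthogonality, a total $L^2$ norm at most $d\|\Delta\|_2^2=\tO(1/d)$.

(iii) For the terms with one $\Delta$ and $\ell\geq1$ factors $\xi$, let $J$ be a uniform random subset of $\{1,\dots,d\}$. Then
\[
\sum_\alpha\sum_{|I|=\ell,\ \alpha\notin I}\Delta_\alpha\xi_I=2^{\ell+1}\E_J\Bigl(\sum_{\alpha\in J}\Delta_\alpha\Bigr)\Bigl(\sum_{|I|=\ell,\ I\subset J^c}\xi_I\Bigr).
\]
For fixed $J$ this is the tensor product of an operator of norm at most $\sqrt d\|\Delta\|_2$ with a partial isometry. The total operator norm is at most $\sum_{\ell\geq1}2^{\ell+1}|a_1|^\ell\sqrt d\|\Delta\|_2=\tO(1/d)$.

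(iv) There remains $a_0^{d-1}\sum_\alpha\Delta_\alpha$. Replacing $a_0^{d-1}$ by $e^{-t^2/2}$ costs $\tO(1/d)$ in $L^2$. Write $\Delta=\Delta'_t(\sw)+\Delta''_t(\sx)+\Delta^\circ$, where
\[
\Delta'_t(y)=\E e^{isy\sx}-a_0,\qquad\Delta''_t(y)=\E e^{isy\sw}-a_0 .
\]
Then $\Delta^\circ$ is centered in each variable. So $\sum_\alpha\Delta^\circ_\alpha$ is an orthogonal direct sum, of operator norm at most $\|\Delta\|_2=\tO(1/d)$.

Altogether, the kernel
\[
e_t-q_t-e^{-t^2/2}\Bigl(\frac{(it)^3\mu_3}{6\sqrt d}+\sum_\alpha\Delta'_t(w_\alpha)+\sum_\alpha\Delta''_t(x_\alpha)\Bigr)
\]
has operator norm $\tO(1/d)$ and $L^2$ norm $\tO(d^{-1/2})$. By \eqref{eq:norms}, its $N_2$ norm is $\tO(d^{-3/4})$.

We now integrate against $\hat F$. Up to negligible errors, the constant term gives $c_3\mu_3/(6\sqrt d)$, and $\int_{|t|\leq T}\hat F(t)e^{-t^2/2}e^{ity}\dd t$ equals $\E F(\cN+y)$. Let $\Upsilon(y)$ be the remainder in the second order Taylor expansion of the latter function at $0$. The sum of the $\Delta'_t(w_\alpha)$ then gives, up to a negligible error in $L^2$,
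\[
\frac{c_2Z_2(w)}{2\sqrt d}+\sum_\alpha\Bigl(\E_\sx\Upsilon\Bigl(\frac{w_\alpha\sx}{\sqrt d}\Bigr)-\E\Upsilon\Bigl(\frac{\xi}{\sqrt d}\Bigr)\Bigr).
\]
The last sum has $L^2$ norm at most $\sqrt d\,\|\Upsilon(\xi/\sqrt d)\|_2$. If $p=2$, then $|\Upsilon(y)|\leq C\min(y^2,|y|^3)$, and this norm is $o(d^{-1/2})$ by dominated convergence. If $p>2$, then $|\Upsilon(y)|\leq\tO(1)\min(y^2,|y|^3)\leq\tO(1)|y|^{r/2}$, and the norm is $\tO(d^{1/2-r/4})=o(d^{-1/2})$. The terms $\Delta''_t$ are treated in the same way. This proves the second claim.

\emph{The $\sm_4$ bound.} Let $w\in\cG$ and $\rho=q_t/e_t=e^{-t^2/2}\prod_\alpha k(s\xi_\alpha)$, where $k(y)=(1+iy)e^{-iy}$. For $a,b\in\{0,1,2\}$ and all real $y$,
\[
k(y)^a\,\overline{k(y)}^{\,b}=1+\tfrac{a+b}2y^2+O(|y|^3+y^4).
\]
Since $\sum_\alpha|sw_\alpha|^3=\tO(d^{-\beta})$ and $|w|^2/d=1+O(d^{-\beta})$, it follows that $\E_x\rho^a\bar\rho^{\,b}=1+\tO(d^{-\beta})$. Expanding $|\rho-1|^4$ gives $\E_x|e_t-q_t|^4=\tO(d^{-\beta})$. The same holds with $w$ and $x$ exchanged. The other terms of $K_2$ are $O(d^{-\beta})$ on $\cG\times\cG$.
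\end{proof}

\begin{lemma}\label{lem:clt}
There is a set $\mathcal W\subset\R^d$ with $\PP(w\notin\mathcal W)=o(1/d)$ such that, for large $d$,
\[
\sup_{w\in\cT\cap\mathcal W}\E_x(F(S)-Q)^2\leq\e^2,\qquad\sup_{w\in\cG\cap\mathcal W}\E_x(F(S)-Q)^4\leq\e^4 .
\]
The same holds with $w$ and $x$ exchanged, for a set $\mathcal X$.
\end{lemma}

\begin{proof}
Fix any deterministic sequence $w\in\cT$ and work under the law of $x$. Then $S\to\cN$ in law, while $\sum_\alpha\xi_\alpha^2/d\to1$ and $\max_\alpha|\xi_\alpha|/\sqrt d\to0$ in probability. Uniformly in complex $|z|\leq1$,
\[
\sum_\ell z^\ell H_\ell=\prod_\alpha(1+z\xi_\alpha/\sqrt d)=\exp\bigl(zS-z^2/2+o_\PP(1)\bigr).
\]
Hence $Q-P(S)\to0$ in probability.

We check uniform integrability. By \eqref{eq:hyper}, replacing $\sx$ with a bounded centered approximation changes $Q$ by an arbitrarily small amount in $L^4$, and gives a variable bounded in $L^6$. So $Q^4$ is uniformly integrable. If $w\in\cG$, the Berry--Esseen bound for $S$ is $O(d^{-\beta})$. Apply it to the function $s\mapsto\sup_{|y|\leq|s|}|F(y)|^5$, which has variation $\tO(1)$ and bounded Gaussian mean. We get $\E_x|F(S)|^5\leq C$, so $F(S)^4$ is uniformly integrable. If $\cT\neq\cG$, then $p=2$ and $F(S)^2\leq C(1+S^4)$. This is uniformly integrable because $\E_xS^4\to3$.

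Under (A2a), $f$ is continuous almost everywhere. The two moments therefore converge to those of $(f-P)(\cN)$, and we take $\mathcal W=\R^d$.

Under (A2b), let $\eta>0$. By Lusin's theorem there is a compact set $A$ on which $f$ is continuous, with $\PP(\cN\in A)>1-\eta$. Let $u$ be the function of Lemma \ref{lem:nonsing} for $g=\1_A$. The $L^2$ norms of $\E_xu(S)$ and $\E_wu(S)$ are at most $\|u(S)\|_\op$, hence negligible. Let $\mathcal W$ be the set of $w$ such that $|\E_xu(S)|\leq1/d$ and at least $cd$ coordinates satisfy $c\leq|w_\alpha|\leq1/c$. For small $c$ its complement has probability $o(1/d)$.

For $w\in\cT\cap\mathcal W$ we have $|\E_xe_t|\leq e^{-c't^2}$ when $|t|\leq T$. Dominated convergence gives
\[
\PP_x(S\in A)=\int_{|t|\leq T}\hat\1_A(t)\,\E_xe_t\dd t+o(1)\longrightarrow\PP(\cN\in A).
\]
For $q=2,4$, the function $|f-P|^q\1_A$ is bounded and upper semicontinuous. So the event $\{S\in A\}$ contributes at most $\E|(f-P)(\cN)|^q+o(1)$ to the $q$th moment. By uniform integrability, the contribution of its complement is as small as we wish when $\eta$ is small. The argument with $w$ and $x$ exchanged is the same.
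\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reduction}]
By Lemma \ref{lem:cut} it suffices to bound the matrix of $K=F(S)-Q-d^{-1/2}\cJ^\circ$. Write $K=K_1+K_2$, with $K_2$ as in Lemma \ref{lem:low}. Then
\[
K_1=\mathcal D(F)+\cR(F-f)(S)+\sum_{\ell=1}^d\delta_\ell H_\ell,\qquad\delta_\ell=\int_{|t|\leq T}\hat F(t)(it)^\ell e^{-t^2/2}\dd t-b_\ell ,
\]
with $b_\ell=0$ for $\ell>D$. The function $\cR(F-f)$ and the numbers $\delta_1,\delta_2$ are negligible, and $|\delta_\ell|\leq\tO(1)T^\ell$ uniformly in $\ell$. Since $\Gamma_{H_\ell}=d^{-\ell}\sum_{|I|=\ell}x_Ix'_I$, \eqref{eq:hyper} gives $N_4(H_\ell)\leq(Cd^{-1/4})^\ell$. With Proposition \ref{prop:high} and Lemma \ref{lem:low}, we obtain
\begin{equation}\label{eq:K1}
N_4(K_1)=o(d^{-1/2}),\qquad N_2(K)=o(d^{-1/2}).
\end{equation}
With probability tending to one, all $w_i$ are in $\cT\cap\mathcal W$ and all $x_j$ are in $\cT\cap\mathcal X$. We restrict all kernels to the product of these sets, on which $d^{-1/2}\cJ^\circ\to0$ uniformly.

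Consider first the part in $\cG\times\cG$. There Lemmas \ref{lem:low} and \ref{lem:clt} give $\sm_4(K_1)\leq2\e$, so $[K_1]=O_\PP(\e)$ by \eqref{eq:K1} and Lemma \ref{lem:N4}. For $K_2$ we use Lemma \ref{lem:N2}. Its four terms tend to zero, the last one because
\[
d\,\E_x(\E_wK_2^2)^2\leq d\,\|K_2\|_2^2\,\sm_4(K_2)^2=\tO(d^{-\beta/2}).
\]

Consider next the kernel $K'=K\1_{w\notin\cG}$, which only occurs when $p=2$. By Lemma \ref{lem:clt}, $\sup_w\|K'(w,\cdot)\|_2\leq2\e$. By \eqref{eq:hyper} and the bound on $F$, $\sup_w\|K'(w,\cdot)\|_4=\tO(1)$. As $\PP(w\notin\cG)=O(d^{-3/4})$, it follows that
\[
\|K'\|_4^4=\tO(d^{-3/4}),\qquad d\,\E_x(\E_wK'^2)^2\leq d\,\PP(w\notin\cG)\,\|K'\|_4^4=\tO(d^{-1/2}).
\]
Lemma \ref{lem:N2} and \eqref{eq:K1} give $[K']=O_\PP(\e)$. The last part, $K\1_{w\in\cG}\1_{x\notin\cG}$, is bounded in the same way after transposition.
\end{proof}

\section{Behavior of the largest eigenvalues in the multilinear model}\label{sec:multi}

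In this section $P$ is fixed, and constants may depend on it. The objects $\theta_1,\nu,\mu,\up,\Phi$ are those associated with $P$. We take $\e$ so small that $P\neq0$. Let $\Pi$ be the orthogonal projection of $\R^d$ onto the complement of the constant vector, and
\[
Q^\circ=Q-\frac{c_1}{\sqrt d}Z_1(w)Z_1(x)=\frac{c_1}{\sqrt d}\langle w,\Pi x\rangle+\sum_{\ell=2}^Db_\ell H_\ell .
\]
Given $\e'\in(0,1)$, choose bounded functions $\sw^\flat$ of $\sw$ and $\sx^\flat$ of $\sx$ that are centered, have variance one, and are within $\e'$ of $\sw$ and $\sx$ in $L^4$. Apply them entrywise, and set $Q^\flat(w,x)=Q^\circ(w^\flat,x^\flat)$ and $B=[Q^\flat]$.

\begin{lemma}\label{lem:trunc}
$[Q^\circ]-B=O_\PP(\e')$.
\end{lemma}

\begin{proof}
For the linear term, recall that by \cite{YBK} the norms of $W-W^\flat$ and $X-X^\flat$ are at most $C\e'\sqrt d$, and those of $W^\flat$ and $X$ at most $C\sqrt d$, with probability tending to one.

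For $\ell\geq2$, telescoping writes $H_\ell(w,x)-H_\ell(w^\flat,x^\flat)$ as a sum of $2\ell$ kernels
\[
K=d^{-\ell/2}\sum_{\alpha_1<\dots<\alpha_\ell}\ \prod_{l\leq\ell}y_l(w_{\alpha_l})z_l(x_{\alpha_l}).
\]
The variables $y_l(\sw),z_l(\sx)$ are centered, and the product of their $L^4$ norms is at most $C\e'$. Computing $\Gamma_K$ by orthogonality and using \eqref{eq:hyper}, we get $N_4(K)\leq C\e'd^{-\ell/4}\leq C\e'd^{-1/2}$. Restrict $K$ to the $w$ with $\sum_\alpha y_l(w_\alpha)^2\leq2d\|y_l\|_4^2$ for all $l$, and to the analogous set of $x$. These sets have complements of probability $o(1/d)$. After restriction, \eqref{eq:hyper} gives $\sm_4(K)\leq C\e'$, and Lemma \ref{lem:N4} applies.
\end{proof}

We use the following known results. Let $g_1,\dots,g_m$ be i.i.d.\ copies of a centered vector $g\in\R^n$ with $|g|\leq n^C$. Suppose that its covariance $\Sigma$ has bounded norm, and that the e.e.d.\ $\nu_\Sigma$ converges to $\nu\neq\delta_0$. Suppose also that, for every fixed $q$ and uniformly over deterministic matrices $A$,
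\begin{equation}\label{eq:quad}
\|g^\top Ag-\Tr\Sigma A\|_q=\tO(\|A\|_F).
\end{equation}
Then the e.e.d.\ of $\frac1m\sum_jg_jg_j^\top$ converges in probability to $\MP_\gamma\boxtimes\nu$ \cite{BZ}. Its largest eigenvalue is at most the top edge of $\MP_{n/m}\boxtimes\nu_\Sigma$ plus $o_\PP(1)$ \cite[Section 3]{WWF}; see also \cite{FMPW}. By \cite{SC}, the top edge of $\MP_\gamma\boxtimes\nu$ is
\begin{equation}\label{eq:edge}
\inf\Bigl\{\frac1y+\gamma\int\frac{\lambda\,\nu(\mathrm d\lambda)}{1-\lambda y}\ :\ 0<y<\frac1{\max\operatorname{supp}\nu}\Bigr\}.
\end{equation}

\begin{proposition}\label{prop:noout}
In probability, the e.e.d.\ of $BB^\top$ converges to $\mu$, and $\|B\|^2\to\up$.
\end{proposition}

\begin{proof}
Given $W$, the columns of $\sqrt mB$ are i.i.d.\ copies of the centered vector $g=(Q^\flat(w_i,x))_i$. Its covariance is
\[
\Sigma=\frac{\theta_2}dW^\flat\Pi W^{\flat\top}+\sum_{\ell=2}^Db_\ell^2\Sigma^{(\ell)},\qquad\Sigma^{(\ell)}_{ii'}=d^{-\ell/2}H_\ell(w_i^\flat,w_{i'}^\flat).
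\]
The diagonal entries of $\Sigma^{(\ell)}$ equal $(|w_i^\flat|^2/d)^\ell/\ell!+O(1/d)$, and so tend uniformly to $1/\ell!$. Consider the expected trace of the fourth power of the off-diagonal part. Cycles with four distinct indices contribute at most $n^4\binom d\ell d^{-4\ell}$. The others contribute at most $Cn^3d^{-2\ell}$, by \eqref{eq:hyper}. Both tend to zero. Hence
\[
\Bigl\|\Sigma-\frac{\theta_2}dW^\flat\Pi W^{\flat\top}-(\theta_1-\theta_2)I\Bigr\|\to0 .
\]
So $\nu_\Sigma\to\nu$ and $\|\Sigma\|\to\max\operatorname{supp}\nu$ in probability. Passing to subsequences, we may condition on a sequence $W$ along which these limits hold and $\|W^\flat\|\leq C\sqrt d$.

It remains to check \eqref{eq:quad}, and we may take $A$ symmetric. Let $J$ be the Jacobian matrix of $g$ with respect to $x^\flat$. Let $\mathcal E=\max_{i,\,0\leq\ell\leq D}|H_\ell(w_i^\flat,x^\flat)|$. By \eqref{eq:hyper}, every moment of $\mathcal E$ is $\tO(1)$. We have
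\[
\frac{\partial H_\ell}{\partial x_\alpha}=\frac{w_\alpha}{\sqrt d}\sum_{l=0}^{\ell-1}\Bigl(-\frac{\xi_\alpha}{\sqrt d}\Bigr)^lH_{\ell-1-l}.
\]
Thus $J$ is the sum of $c_1W^\flat\Pi/\sqrt d$, of a diagonal matrix of norm $O(\mathcal E)$ times $W^\flat/\sqrt d$, and of a matrix with entries $O(\mathcal E/d)$. So $\|J\|\leq C\mathcal E$.

The vector $g$ is affine in each $x^\flat_\alpha$. Resampling $x_\alpha$ therefore changes $g^\top Ag$ by at most $C|(J^\top Ag)_\alpha|+C|(J^\top AJ)_{\alpha\alpha}|$. The $L^q$ Efron--Stein inequality \cite{BBLM} bounds $\|g^\top Ag-\Tr\Sigma A\|_q$ by a constant times the $L^q$ norm of the Euclidean length of these changes. That length is at most $C\mathcal E|Ag|+C\mathcal E^2\|A\|_F$. By \eqref{eq:hyper} and Minkowski's inequality, every $L^q$ norm of $|Ag|$ is at most $C_q(\Tr A\Sigma A)^{1/2}\leq C_q\|A\|_F$. This proves \eqref{eq:quad}.

By \eqref{eq:edge}, the top edge of $\MP_{n/m}\boxtimes\nu_\Sigma$ is at most $\up+o(1)$. The lower bound on $\|B\|$ comes from the convergence of the e.e.d.
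\end{proof}

Let $\tilde\mu=\gamma\mu+(1-\gamma)\delta_0$ be the limiting e.e.d.\ of $B^\top B$. A \emph{test function} is a real function on $\R^d$ that is symmetric in the coordinates and bounded uniformly in $d$. For test functions $u$ and $v$, put $\mathbf u=(u(w_i))_i/\sqrt n$ and $\mathbf v=(v(x_j))_j/\sqrt m$.

\begin{lemma}\label{lem:iso}
For test functions $u,u',v,v'$ and continuous $\chi$, the following tend to zero in probability:
\[
\mathbf u^\top\chi(BB^\top)\mathbf u'-\E[uu']\!\int\!\chi\dd\mu,\qquad
\mathbf v^\top\chi(B^\top B)\mathbf v'-\E[vv']\!\int\!\chi\dd\tilde\mu,\qquad
\mathbf v^\top B^\top\chi(BB^\top)\mathbf u .
\]
\end{lemma}

\begin{proof}
The first claim is the second one with $W$ and $X$ exchanged. By Proposition \ref{prop:noout} and density, we may take $\chi(y)=1/(y+z)$ with $z>0$.

Since $v$ is symmetric, $\Pi\,\E[v(x)x^\flat]=0$. The nonlinear part of $Q^\flat$ has operator norm $O(1/d)$. Therefore $\E\,|\E_x[vg]|^2=O(n/d^2)$. We condition on $W$ as in the previous proof, and may assume in addition that $|\E_x[vg]|+|\E_x[v'g]|\to0$.

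Let $g_j$ be the columns of $\sqrt mB$, $v_j=v(x_j)$ and $R=(BB^\top+z)^{-1}$. Let $b$ be either $\mathbf u$ or $B\mathbf v'=\frac1m\sum_jv'_jg_j$. Subscripts on $R$ and $b$ indicate that the corresponding columns are left out. Put $\tau_j=g_j^\top R_jg_j/m$, $\tau=\Tr(\Sigma R)/m$ and $y_j=R_jb_j$. By \eqref{eq:quad} and the rank one perturbation bound, $\max_j|\tau_j-\tau|\to0$ in probability. Also $\E(g_j^\top y_j)^2\leq C\E|b_j|^2\leq C$. The identity $g_j^\top R=g_j^\top R_j/(1+\tau_j)$ gives
\[
\mathbf v^\top B^\top Rb=\frac{U}{1+\tau}+\frac{\tau}{1+\tau}\E[vv']\,\1_{b=B\mathbf v'}+o_\PP(1),\qquad U=\frac1m\sum_jv_jg_j^\top y_j .
\]

We show that $\E U^2\to0$. Let $y_{12}=R_{12}b_{12}$. By the Sherman--Morrison formula,
\[
|y_1-y_{12}|\leq\frac Cm|g_2|\bigl(1+|g_2^\top y_{12}|\bigr),
\]
so $\E|y_1-y_{12}|^2=O(1/d)$ by \eqref{eq:hyper}. Since $g_1$ is independent of $y_1-y_{12}$, we get $\E(g_1^\top(y_1-y_{12}))^2=O(1/d)$. The same holds with the indices exchanged. Hence
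\[
\E U^2=\E\bigl[v_1g_1^\top y_{12}\;v_2g_2^\top y_{12}\bigr]+o(1)=\E\bigl(\E_x[vg]^\top y_{12}\bigr)^2+o(1)\to0 .
\]
This proves the third claim. For the second, $(B^\top B+z)^{-1}=z^{-1}(I-B^\top RB)$, so
\[
\mathbf v^\top(B^\top B+z)^{-1}\mathbf v'=\frac{\E[vv']}{z(1+\tau)}+o_\PP(1).
\]
The diagonal entries of $(B^\top B+z)^{-1}$ are $1/(z(1+\tau_j))$. Hence $1/(z(1+\tau))\to\int\chi\dd\tilde\mu$.
\end{proof}

For $\lambda>\up$ let $G(\lambda)=\int(\lambda-y)^{-1}\mu(\mathrm dy)$, and define $\tilde G$ from $\tilde\mu$ in the same way. Set $a(\lambda)=\psi/(\lambda G(\lambda)\tilde G(\lambda))$. The next lemma holds for all parameters $\theta_1\geq\theta_2\geq0$ with $\theta_1>0$.

\begin{lemma}\label{lem:Lambda}
The function $\Lambda$ has a unique minimizer $a_c$, and $\Lambda(a_c)=\up$. The map $\lambda\mapsto a(\lambda)$ is the inverse of $\Lambda:(a_c,\infty)\to(\up,\infty)$.
\end{lemma}

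\begin{proof}
The functions $\Theta$ and $a\Theta=\theta_1+\theta_2^2/(a-\theta_2)$ are positive, nonincreasing and convex, and $\Theta$ is strictly convex. So $\Lambda=a/\psi+(1+\gamma)a\Theta+\phi\,(a\Theta)\Theta$ is strictly convex. It tends to infinity at both ends of $(\theta_2,\infty)$.

Let $\lambda$ be large, $y=\tilde G(\lambda)$ and $a=a(\lambda)$. The Marchenko--Pastur equation reads $\lambda G=\int(1-ty)^{-1}\nu(\mathrm dt)$. In other words, the Cauchy transform of $\nu$ takes the value $\psi/a$ at $1/y$. Inverting this transform, which is that of a shifted and scaled $\MP_{1/\psi}$, gives
\[
\frac1y=\frac a\psi+\theta_1-\theta_2+\frac{\theta_2}{1-\theta_2/a}=\frac a\psi\bigl(1+\psi\Theta(a)\bigr).
\]
Thus $\lambda G=1+\psi\Theta(a)$ and $\lambda\tilde G=1+\phi\Theta(a)$, whence $\lambda=\Lambda(a)$. By analytic continuation these identities hold for all $\lambda>\up$. Since $a(\lambda)$ is increasing, it takes values in $(a_c,\infty)$, so $\up\geq\Lambda(a_c)$. If the inequality were strict, $a(\lambda)$ and then $G$ would extend analytically across $\up$, with real values on the real line. This contradicts $\up\in\operatorname{supp}\mu$.
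\end{proof}

Call a real kernel $K$ \emph{admissible} if $\|K\|_2$ is bounded and, for each $\eta>0$, there are a fixed number of test functions $u_l,v_l$ with $\limsup_d\|K-\sum_lu_l(w)v_l(x)\|_2\leq\eta$.

\begin{proposition}\label{prop:spike}
If $K$ is admissible, then $s_k(B+d^{-1/2}[K])^2-\Phi(s_k(K)^2)\to0$ in probability.
\end{proposition}

\begin{proof}
For every kernel, $\E\|d^{-1/2}[K]\|_F^2=\frac nd\|K\|_2^2$. So we may assume $K=\sum_lu_lv_l$. Then $d^{-1/2}[K]=\sqrt{n/d}\,UV^\top$, where $U$ and $V$ have columns $\mathbf u_l$ and $\mathbf v_l$. Along a subsequence, the Gram matrices $(\E u_lu_{l'})$ and $(\E v_lv_{l'})$ converge to limits $A_1$ and $A_2$. The numbers $s_k(K)^2$ then converge to the ordered eigenvalues $\sigma_k$ of $A_1A_2$, completed by zeros.

Fix $\lambda>\up$ and put
\[
\mathcal H=\begin{pmatrix}0&B\\B^\top&0\end{pmatrix},\qquad\mathcal U=\begin{pmatrix}U&0\\0&V\end{pmatrix},\qquad\mathcal S=\sqrt{\frac nd}\begin{pmatrix}0&I\\I&0\end{pmatrix}.
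\]
With probability tending to one, $\sqrt\lambda-\mathcal H$ is positive definite. By Sylvester's law of inertia, the number of eigenvalues of $\mathcal H+\mathcal U\mathcal S\mathcal U^\top$ above $\sqrt\lambda$ then equals the number of eigenvalues above $1$ of $\mathcal S\,\mathcal U^\top(\sqrt\lambda-\mathcal H)^{-1}\mathcal U$. By Lemma \ref{lem:iso}, the latter matrix converges in probability to
\[
\sqrt{\frac\lambda\psi}\begin{pmatrix}0&\tilde G(\lambda)A_2\\G(\lambda)A_1&0\end{pmatrix},
\]
whose eigenvalues are $\pm\sqrt{\sigma_k/a(\lambda)}$. So, for all but finitely many $\lambda>\up$, the number of squared singular values of $B+d^{-1/2}[K]$ above $\lambda$ converges to $\#\{k:\sigma_k>a(\lambda)\}$. By interlacing and Proposition \ref{prop:noout}, the $k$th one is at least $\up-o_\PP(1)$. Lemma \ref{lem:Lambda} concludes the proof.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

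\subsection{Proofs of Theorem \ref{thm:main} and of its corollaries}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first check that $\cJ$ is admissible. The functions $Z_1,Z_2$ are symmetric and have uniformly integrable squares, so they can be truncated. Consider $\Psi$ in the arithmetic case, where (A2a) must hold. As a function of $y=\langle w,x\rangle/h\bmod1$, it is bounded and has variation at most $h\TV(f\varrho)$. By Lemma \ref{lem:waves}, each $e^{2\pi ijy}=e_{t_j}$ is a product of bounded symmetric functions. It thus suffices to approximate $\Psi$ in $L^2$ by trigonometric polynomials of bounded degree with bounded coefficients.

If $\xi$ is lattice, $y$ takes at most $h/h'$ equally spaced values, and $\Psi$ coincides with such a polynomial there. Otherwise $\E e^{2\pi ijy}\to0$ for $j\neq0$, so the law of $y$ tends to the uniform law in Kolmogorov distance. Let $\Psi_N$ be the $N$th partial Fourier sum of $\Psi$. Then $|\Psi-\Psi_N|^2$ has integral at most $C/N$, and its variation is bounded uniformly in $d$. Hence $\limsup_d\E|\Psi-\Psi_N|^2\leq C/N$.

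Now $Q+d^{-1/2}\cJ^\circ=Q^\circ+d^{-1/2}\cJ$. By Proposition \ref{prop:reduction} and Lemma \ref{lem:trunc},
\begin{equation}\label{eq:final}
[f(S)]=B+d^{-1/2}[\cJ]+O_\PP(\e)+O_\PP(\e'),
\end{equation}
where only the last constant depends on $P$. Apply Proposition \ref{prop:spike} and Weyl's inequality, and let $\e'\to0$ and then $\e\to0$. It remains to compare the functions $\Phi$ of $P$ and of $f$. They have the same $\theta_2$, and their values of $\theta_1$ differ by $O(\e)$. Since $\Theta(a)\geq\theta_1/a$, the ratio of the two functions $\Lambda$ is $1+O(\e)$ uniformly. The same follows for $\Phi(a)=\inf\{\Lambda(a'):a'\geq a,\ a'>\theta_2\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:regular}]
In the arithmetic case, $f\varrho$ is now in $W^{1,1}(\R)$. For $g\in W^{1,1}(\R)$ we have $\sqrt d$ times the error of any Riemann sum of mesh $h/\sqrt d$ at most $h\|g'\|_1$. This quantity tends to zero when $g$ is smooth with compact support. By density, $\sup|\Psi|\to0$.

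Next write $Z_2(w)=\mu_{3,w}Z_1(w)+(\kappa_w-\mu_{3,w}^2)^{1/2}Z_3(w)$, with $(1,Z_1,Z_3)$ orthonormal, and likewise for $x$. The function $Z_3$ is omitted if its coefficient vanishes. The displayed matrix represents $\cJ-\Psi$ in these bases. For zero third moments its squared singular values are $\theta_3\kappa_w$, $\theta_3\kappa_x$ and $\theta_2$, and $\Phi(\theta_2)=\up$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mean}]
Let $A$ be a compact operator and $u,v$ unit vectors. Let $A^c$ be the compression of $A$ to their orthogonal complements. The block factorization of $A+\tau uv^\top$ has triangular factors $I+O(\|A\|/|\tau|)$ and Schur complement $A^c+O(\|A\|^2/|\tau|)$. Hence, for $|\tau|\geq C\|A\|$,
\begin{equation}\label{eq:Schur}
\bigl|s_{k+1}(A+\tau uv^\top)-s_k(A^c)\bigr|\leq C\|A\|^2/|\tau| .
\end{equation}
Take $A=[(f-c_0)(S)]$, whose norm is bounded in probability, and let $u,v$ be the constant unit vectors. Then $[f(S)]=A+c_0\sqrt n\,uv^\top$, which gives $\lambda_1/n\to c_0^2$ and $\sqrt{\lambda_{k+1}}=s_k(A^c)+o_\PP(1)$.

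For fixed $\tau$, the kernel $\cJ+\tau$ is admissible. So \eqref{eq:final} and Proposition \ref{prop:spike} give
\[
s_{k+1}\bigl(A+\tau\sqrt{n/d}\,uv^\top\bigr)^2-\Phi\bigl(s_{k+1}(\cJ+\tau)^2\bigr)\to0 .
\]
Apply \eqref{eq:Schur} to both terms and let $\tau\to\infty$. In the setting of Corollary \ref{cor:regular}, $\cJ^c=c_1Z_1(w)Z_1(x)+o(1)$, and $\Phi(\theta_2)=\up$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:arith}]
In the first example $h=4$ and $\cJ=\Psi$. The residue of $\langle w,x\rangle$ modulo $4$ is $d$ or $d+2$, according to the sign of $\pi_d:=\prod_\alpha w_\alpha x_\alpha$. Thus $\cJ=A_d+B_d\pi_d$, with singular values $|A_d|$ and $|B_d|$, where
\[
A_d=2\sum_{y\in d+2\Z}(f\varrho)\Bigl(\frac y{\sqrt d}\Bigr),\qquad B_d=2\sum_{y\in d+2\Z}(-1)^{(y-d)/2}(f\varrho)\Bigl(\frac y{\sqrt d}\Bigr).
\]
Let $y_d$ be the largest element of $d+2\Z$ not exceeding $\sqrt d$. The midpoint rule gives $A_d=2\varrho(1)(y_d+1-\sqrt d)+o(1)$. Here $y_d+1-\sqrt d$ lies in $(-1,1]$, and its limit points along odd $d$ fill $[-1,1]$. For odd $d$, symmetry gives $B_d=0$. For even $d$, only the boundary terms of the alternating sum survive, and $|B_d|\to2\varrho(1)$. Finally $\theta_2=0$, so
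\[
a_c=\theta_1\sqrt{\phi\psi}<0.22<\frac2{\pi e}=4\varrho(1)^2 .
\]

In the second example $h=2/\sqrt\delta$. We have $\langle w,x\rangle\in h\Z$ on the event $E$ that $w$ has an even number of nonzero coordinates, and $\langle w,x\rangle\in h/2+h\Z$ otherwise. Both cosets are symmetric, so
\[
\cJ=c_1Z_1(w)Z_1(x)+h\varrho(0)f(0)\1_E(w).
\]
The two terms are orthogonal on both sides, and $\PP(E)\to1/2$. The squared singular values therefore tend to $\theta_2$ and $f(0)^2/(\pi\delta)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

\emph{Part 1.} Let $W_{i\alpha}$ be the entry of $W$ of largest modulus, and $X_{\alpha j}$ the entry of largest modulus in row $\alpha$ of $X$. With probability tending to one, $|W_{i\alpha}X_{\alpha j}|\geq d^{3/r'-o(1)}$. Given these two entries and their positions, the other entries are independent and symmetric, with variance at most one. So the other terms of $(WX)_{ij}/\sqrt d$ have a sum that is bounded in probability. Hence
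\[
\lambda_1\geq Y_{ij}^2/m\geq d^{\,6p/r'-p-1-o(1)}\to\infty .
\]

\emph{Part 2.} The function $V(y)=\E f(\sqrt{1+y}\,\cN)$ satisfies $V(0)=0$ and $V'(0)=c_2/2$. So $|V(y)|\geq c|y|$ on some interval $|y|\leq y_0<1$. Let $I=\{i:|Z_2(w_i)|\leq y_0\sqrt d\}$. The vector $(\frac1m\sum_jY_{ij})_{i\in I}$ has norm at most $\sqrt{\lambda_1}$. Given $W$, its mean is $(V(Z_2(w_i)/\sqrt d))_{i\in I}$, and the sum of the variances of its coordinates is bounded. It thus suffices to show that $d^{-1}\sum_{i\in I}Z_2(w_i)^2\to\infty$ in probability.

By the law of large numbers, $Z_2(w)/\sqrt d\to0$ in probability. Since $\sw^2$ has infinite variance, the characteristic function of $Z_2(w)$ tends to zero at every nonzero point. Hence $|Z_2(w)|\to\infty$ in probability, and the claim follows.

\emph{Part 3.} Let $\pi_d=\prod_\alpha w_\alpha x_\alpha$ as above. As $4$ divides $d$, we have $\E[\cos(tS)\pi_d]=\sin^d(t/\sqrt d)\geq0$, and this equals $1$ for $t=\pi\sqrt d/2$. That frequency occurs in $f$ with coefficient $d^{-\alpha/2}$. So $\E[f(S)\pi_d]\geq d^{-\alpha/2}$. The variables $Y_{ij}\pi_d(w_i,x_j)$ are bounded. They are pairwise independent, because they depend only on the entrywise products of $w_i$ and $x_j$. Testing $Y$ against the two vectors of parities gives
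\[
\sqrt{\lambda_1}\geq\frac{\sqrt n}{nm}\sum_{i,j}Y_{ij}\pi_d(w_i,x_j)\geq\sqrt n\,d^{-\alpha/2}-o_\PP(1)\to\infty .\qquad\qed
\]

\end{document}
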